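# A short proof of the parametrization of quintic rings over Dedekind domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhargava parametrized quintic rings over $\mathbb Z$, together with their sextic resolvents, by quadruples of alternating $5\times5$ matrices. O'Dorney extended this to Dedekind domains. We give a short, self-contained proof of O'Dorney's theorem in every characteristic. It uses neither Bhargava's identities nor the classification of quintic algebras. The main point is that the step which clears denominators needs no nondegeneracy hypothesis. Hence the existence of a resolvent is preserved by specialization, and can be deduced from a single example.

## 1. The theorem

All rings are commutative with $1$. A *quintic ring* over $R$ is an $R$-algebra $Q$ that is locally free of rank $5$. Put $L=Q/R$ and $D=\Lambda^4L$. For $x,y,z\in L$, the element $x\wedge y\wedge z\wedge yz\in D$ does not depend on the lifts of $y$ and $z$ used to form the product.

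Let $M$ be locally free of rank $5$. The divided square $\Lambda^2M\to\Lambda^4M$ is
$$\Big(\sum_i v_i\wedge w_i\Big)^{\square}=\sum_{i<j}v_i\wedge w_i\wedge v_j\wedge w_j .$$
Since $\Lambda^4M=M^*\otimes\Lambda^5M$, a bivector $\mu\in\Lambda^2M$ can be evaluated on $\alpha,\beta\in\Lambda^4M$ to give $\mu(\alpha,\beta)\in(\Lambda^5M)^{\otimes2}$.

**Definition** ([OD, Definition 2.1]). A *(sextic) resolvent* of $Q$ is a triple $S=(M,\phi,\theta)$, where $M$ is locally free of rank $5$, $\phi:D\otimes L\to\Lambda^2M$ is linear, and $\theta:\Lambda^5M\to D^{\otimes3}$ is an isomorphism, such that
$$\theta^{\otimes2}\Big[\phi(\lambda_1x)\big(\phi(\lambda_2y)^\square,\phi(\lambda_3z)^\square\big)\Big]=\lambda_1\lambda_2^2\lambda_3^2\,(x\wedge y\wedge z\wedge yz)\tag{1}$$
for all $x,y,z\in L$ and $\lambda_i\in D$.

Bhargava's formulas attach to this triple a ring structure on $R\oplus M$. As in [OD], that structure is not an additional datum and plays no part in the theorem.

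For an ideal class $\mathfrak a$ of a Dedekind domain $R$, put
$$L_{\mathfrak a}=R^3\oplus\mathfrak a,\qquad M_{\mathfrak a}=R^4\oplus\mathfrak a^3,\qquad V_{\mathfrak a}=\operatorname{Hom}(\Lambda^4L_{\mathfrak a}\otimes L_{\mathfrak a},\ \Lambda^2M_{\mathfrak a}).$$

**Theorem** (Bhargava [B] for $R=\mathbb Z$; O'Dorney [OD, Theorem 1.2]). *Let $R$ be a Dedekind domain of any characteristic.*

**(a)** *The map $(Q,S)\mapsto\phi$ is a bijection from isomorphism classes of quintic rings of Steinitz class $\mathfrak a$ with a resolvent to orbits of $\mathrm{GL}(L_{\mathfrak a})\times\mathrm{GL}(M_{\mathfrak a})$ on $V_{\mathfrak a}$.*

**(b)** *Every quintic ring over $R$ has a resolvent.*

**(c)** *Suppose that $R$ is not a field and that $Q$ is maximal, that is, contained in no larger quintic ring. Then the resolvent of $Q$ is unique up to isomorphism, so $Q$ corresponds to exactly one orbit. If $R$ is a field, the same holds unless $Q$ is very degenerate, meaning that it has subspaces $Q_3\subset Q_4$ of dimensions $3$ and $4$ with $Q_3Q_4=0$.*

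Two remarks relate this to the wording in [OD].

- The statement there displays the dual of $V_{\mathfrak a}$, while the proof uses $V_{\mathfrak a}$. Dualizing $L$ and $M$ identifies $V_{\mathfrak a}^*$ with $V_{\mathfrak a^{-1}}$, so only the labelling of classes differs.
- Over a field every quintic ring is maximal, and an exception in (c) is necessary (see the end of §6). The exception above is that of [OD, Theorem 4.2].

### Earlier proofs

The only proof of the full theorem that I know is O'Dorney's. It has the following ingredients:

- associativity, imported from [B], and a separate case-by-case verification of (1);
- a form that is quadratic in each of five vector variables, whose vanishing is analysed using the Mazzola–Poonen classification of quintic algebras;
- the fact that quintic algebras are limits of étale algebras, quoted there in characteristic $0$ and called "most likely true" in characteristic $p$;
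- a separate construction for very degenerate rings;
- Bhargava's determinantal invariants and his method of clearing denominators;
- a separate analysis of multiplication maps for maximal rings.

The third fact is known: see [CEVV] in characteristic other than $2$ and $3$, and [Sh, Appendix A] in general. We do not assume it.

Parts of the theorem have other proofs. Kable and Yukie [KY] construct quintic rings from quadruples over $\mathbb Z$ and obtain the ring of integers of every quintic field. Casnati [C] and Landesman–Vakil–Wood [LVW] treat Gorenstein covers using free resolutions. Fisher and Radičević [FR] derive the structure constants from free resolutions. These works do not give (b) for all quintic rings.

### What is new

The contribution is the proof, which uses only textbook algebra.

1. We clear denominators first, for arbitrary quadruples (Proposition 4). A one-line observation replaces the determinantal invariants.
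2. It follows that the existence of a resolvent is preserved by specialization. Three short deformations then reduce (b) to the split algebra. The five-variable form, the classification and the separate treatment of very degenerate rings all disappear.
3. The rescalings that clear denominators also prove (c).
4. Associativity and (1) are obtained together from one $3\times3$ determinant. This part works over any ring.

The following ideas are borrowed, and are reproved here. The dichotomy and rescalings of §4 come from [B, Lemmas 13–15], as adapted in [OD]. Lemma 1 is a formula-free version of [B, (21)–(22)]. The example in §2, the rescaling of $\theta$, and the recovery of a resolvent from its Pfaffians are in [OD]. The dense orbit in §3 is classical [WY], and reduction to the split algebra by covariance is also used in [FR]. Step 3 of §5 is the commuting-matrix argument of Motzkin–Taussky and Guralnick [MT, G].

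## 2. Coordinates and an example

In this section and the next, $R$ is any ring.

A *frame* of $Q$ is a basis $e_1,\dots,e_4$ of $L$. A framed ring has the form
$$T_Q(x,y,z)=\det(x,y,z,yz)\qquad(x,y,z\in L=R^4).$$
Taking the columns of $g\in\mathrm{GL}_4(R)$ as a new frame changes this form to
$$\det(g)^{-1}\,T_Q(gx,gy,gz).\tag{2}$$

A *box* is an alternating $5\times5$ matrix $A(x)=(a_{ij}(x))$ of linear forms in $x\in R^4$. We identify it with $\sum_{i<j}a_{ij}(x)f_i\wedge f_j$, where $f_1,\dots,f_5$ is the standard basis of $R^5$. Define the column vector $P_A=(P_1,\dots,P_5)^\top$ by
$$A(x)^\square\wedge f_i=P_i(x)\,f_1\wedge\dots\wedge f_5 .$$
The $P_i$ are the signed $4\times4$ Pfaffians of $A$. For example, $P_5=a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}$. Put
$$T_A(x,y,z)=P_A(y)^\top A(x)P_A(z).$$
If $B=c\,hAh^\top$ with $c\in R^\times$ and $h\in\mathrm{GL}_5(R)$, the definitions give
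$$h^\top P_B=c^2\det(h)\,P_A,\qquad T_B=c^5\det(h)^2\,T_A.\tag{3}$$

Both $T_Q$ and $T_A$ are linear in $x$ and quadratic in each of $y$ and $z$. Such polynomials are determined by their values, over any ring.

Call bases of $L$ and $M$ *compatible* if $\theta(f_1\wedge\dots\wedge f_5)=\lambda^{\otimes3}$, where $\lambda=e_1\wedge\dots\wedge e_4$. Compatible bases exist locally. In them, $A(x)=\phi(\lambda x)$ is a box, and (1) becomes
$$T_A=T_Q.$$
When this holds we say that $A$ *resolves* $Q$. Changing the compatible basis of $M$ replaces $A$ by $hAh^\top$ with $h\in\mathrm{SL}_5(R)$.

Finally, call $A$ *spanning* if the vectors $P_A(y)$, $y\in R^4$, generate $R^5$. This property does not depend on the bases.

### The split algebra

Let $Q=R^5$, with primitive idempotents $\epsilon_i$ (indices mod $5$) and frame $\epsilon_1,\dots,\epsilon_4$. Then $T_Q$ is the $5\times5$ determinant $\det(1,x,y,z,yz)$. Write $x_{ij}=x_i-x_j$, and put
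$$A_0(x)=\sum_i x_{i,i+1}\,f_i\wedge f_{i+1},\qquad\text{so that}\qquad P_i(x)=x_{i+1,i+2}\,x_{i+3,i+4}.$$

*The box $A_0$ resolves $R^5$.* By linearity and cyclic symmetry, it suffices to take $x=\epsilon_5$. Subtracting constants, we may assume $y_4=z_4=0$. We have $A_0(\epsilon_5)=f_5\wedge(f_1+f_4)$ and $(P_1+P_4)(z)=z_{23}z_{41}$. Therefore
$$T_{A_0}(\epsilon_5,y,z)=y_{12}y_{34}z_{23}z_{41}-z_{12}z_{34}y_{23}y_{41}
=\begin{vmatrix}y_1&z_1&y_1z_1\\ y_2&z_2&y_2z_2\\ y_3&z_3&y_3z_3\end{vmatrix}=T_Q(\epsilon_5,y,z).$$

*The box $A_0$ is spanning.* Indeed $P_{A_0}(\epsilon_2+\epsilon_3)=(0,0,0,0,-1)^\top$, and cyclic shifts give a basis.

*Over a field, the zero set of $P_{A_0}$ in $L$ consists of the five lines spanned by the $\epsilon_i$.* Indeed, $P_{A_0}(x)=0$ says that the differences $x_{i,i+1}$ vanish except possibly for two cyclically consecutive values of $i$. This says that four coordinates of $x$ are equal.

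## 3. From boxes to rings: proof of (a)

A framed ring has unique lifts of the $e_i$ to $Q$ such that the coefficient of $e_{i+1}$ in $e_ie_{i+1}$ is zero for each $i$ (indices mod $4$). This is because adding a constant to $e_i$ adds that constant to the $i$th of these coefficients and leaves the others unchanged. Call the resulting basis $1,e_1,\dots,e_4$ *normalized*.

**Lemma 1.** *The structure constants of a framed ring in its normalized basis are universal integer polynomials in the coefficients of $T_Q$. In particular, two framed rings with the same form are isomorphic by a unique frame-preserving isomorphism.*

*Proof.* Use the normalized basis to write $Q=R\oplus L$ and $yz=b(y,z)+m(y,z)$, with $b(y,z)\in R$ and $m(y,z)\in L$. The map
$$m\longmapsto\det(x,y,z,m(y,z)),$$
defined on normalized symmetric bilinear maps $m$, is given by an integer matrix. We show that it is injective over every field $k$. By Smith normal form, it then has an integer left inverse.

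Suppose that $m$ is in the kernel. Then $m(y,z)\in\langle y,z\rangle$ whenever $y$ and $z$ are independent. For every $j\ne i$ we get
$$m(e_i,e_i)=m(e_i,e_i+e_j)-m(e_i,e_j)\in\langle e_i,e_j\rangle,$$
so $m(e_i,e_i)=c_ie_i$ for some $c_i\in k$. Thus $m(e_i,\cdot)$ induces an endomorphism of $k^4/ke_i$. This endomorphism preserves every line, so it is a scalar, and the scalar is zero by normalization. Hence $m(e_i,e_j)\in ke_i\cap ke_j=0$ for $i\neq j$. For distinct $i,j,l$ we now have
$$c_ie_i=m(e_i+e_j,e_i+e_l)\in\langle e_i+e_j,\ e_i+e_l\rangle,$$
which forces $c_i=0$. So $m=0$.

It remains to recover $b$. By associativity, $b(e_i,e_j)$ is the coefficient of $e_{i+1}$ in
$$m(e_i,m(e_j,e_{i+1}))-m(m(e_i,e_j),e_{i+1}).\qquad∎$$

**Proposition 2.** *Every box resolves a framed quintic ring.*

*Proof.* Substituting the coefficients of $T_A$ into the polynomials of Lemma 1 defines a unital multiplication on $R\oplus R^4$. We must show that it is commutative and associative and that its form is $T_A$. These are integer polynomial identities in the $40$ coefficients of $A$. By Lemma 1, they hold for every box that resolves some ring. So it suffices to find a Zariski dense set of such boxes over $\mathbb C$.

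Consider the orbit of $A_0$ under $\mathrm{SL}_4\times\mathrm{GL}_5$, consisting of the boxes $hA_0(g^{-1}x)h^\top$. By (2) and (3), each of them resolves $\mathbb C^5$, in the frame given by the columns of $\det(h)^2g^{-1}$. The group has dimension $40$, so the orbit is dense provided the stabilizer is finite.

If $(g,h)$ fixes $A_0$, then (3) gives
$$h^\top P_{A_0}(gx)=\det(h)\,P_{A_0}(x).$$
So $g$ permutes the five lines $\mathbb C\epsilon_i$. These are five points of $\mathbb P^3$ in general position, which leaves finitely many possibilities for $g\in\mathrm{SL}_4$. If $g=1$, then $h$ is a scalar because $A_0$ is spanning, and $hA_0h^\top=A_0$ gives $h=\pm1$. ∎

**Proof of (a).** Take any data $(L,M,\phi,\theta)$ with $L$ and $M$ locally free of ranks $4$ and $5$ and $\theta$ an isomorphism. Locally on $\operatorname{Spec}R$, Proposition 2 gives a ring $Q$ with $Q/R=L$ that satisfies (1). By Lemma 1 it is unique up to unique isomorphism, so these rings glue. For the same reason, isomorphisms of the data lift uniquely to the rings. Thus classifying pairs $(Q,S)$ is the same as classifying data $(L,M,\phi,\theta)$.

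Now let $R$ be Dedekind and $\Lambda^4L\cong\mathfrak a$. By Steinitz's theorem $L\cong L_{\mathfrak a}$, and an isomorphism $\theta$ exists exactly when $M\cong M_{\mathfrak a}$. Two choices of $\theta$ differ by a unit. For $u\in R^\times$, let $u^2$ act on $L$ and $u^5$ on $M$. The induced actions on $D\otimes L$ and $\Lambda^2M$ are both $u^{10}$, so $\phi$ is fixed. The actions on $\Lambda^5M$ and $D^{\otimes3}$ are $u^{25}$ and $u^{24}$, so $\theta$ is multiplied by $u^{-1}$. Hence the choice of $\theta$ does not affect the isomorphism class, and the classes are exactly the orbits of $\phi\in V_{\mathfrak a}$. ∎

## 4. Clearing denominators

**Lemma 3.** *Let $A$ be a box over a field $k$ that is not spanning. After replacing $A$ by $hAh^\top$ for some $h\in\mathrm{SL}_5(k)$, one of the following holds.*

**(I)** *$a_{12}=a_{13}=a_{23}=0$, and $T_A=0$.*

**(II)** *$a_{14}=a_{24}=a_{34}=0$, and $T_A=a_{45}(y)\,a_{45}(z)\det(x,y,z,w)$ for some nonzero $w\in k^4$.*

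*Proof.* By (3) we may assume $P_5=0$. The upper left $4\times4$ blocks of the matrices $A(x)$ then form a linear space of decomposable bivectors in $\Lambda^2k^4$. Its nonzero elements represent lines in $\mathbb P^3$. Any two of these lines meet, since the sum of their bivectors is decomposable. Lines that meet pairwise all pass through one point or all lie in one plane.

If they pass through one point, or if there are no lines, take the point to be $f_4$. Then $a_{12}=a_{13}=a_{23}=0$. This gives $P_4=P_5=0$, and hence $T_A=0$.

Otherwise take the plane to be $\langle f_1,f_2,f_3\rangle$, so that $a_{14}=a_{24}=a_{34}=0$. The map $v=(a_{23},a_{31},a_{12}):k^4\to k^3$ is onto, because the lines are not concurrent. We have $(P_1,P_2,P_3)=a_{45}\,v$ and $P_5=0$. Therefore
$$T_A=a_{45}(y)\,a_{45}(z)\det(v(x),v(y),v(z)).$$
The last factor is a nonzero alternating trilinear form on $k^4$, so it equals $\det(x,y,z,w)$ for some $w\neq0$. ∎

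Let $R$ be a discrete valuation ring with uniformizer $\pi$, residue field $k$ and fraction field $K$. Changes of basis in $\mathrm{SL}_5(k)$ lift to $\mathrm{SL}_5(R)$. We use three moves $A\mapsto c\,hAh^\top$. Each takes an integral box to an integral box when the listed entries are divisible by $\pi$.

| Move | Entries divisible by $\pi$ | $c$ | $h$ | $c^5\det(h)^2$ |
|---|---|---|---|---|
| 0 | $a_{12}$ | $\pi$ | $\operatorname{diag}(\pi^{-1},\pi^{-1},1,1,1)$ | $\pi$ |
| I | $a_{12},a_{13},a_{23}$ | $\pi^{-1}$ | $\operatorname{diag}(1,1,1,\pi,\pi)$ | $\pi^{-1}$ |
| II | $a_{14},a_{24},a_{34},a_{45}$ | $1$ | $\operatorname{diag}(1,1,1,\pi^{-1},1)$ | $\pi^{-2}$ |

**Proposition 4.** *Let $A$ be any box over $K$ such that $T_A$ has coefficients in $R$. Then $hAh^\top$ has coefficients in $R$ for some $h\in\mathrm{SL}_5(K)$.*

*Proof.* Let $\Sigma$ be the set of integers $n$ for which there is an integral box
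$$B=c\,hAh^\top\qquad\text{with}\quad c\in K^\times,\quad h\in\mathrm{GL}_5(K),\quad c^5\det(h)^2=\pi^n .$$
Multiplying $A$ by a high power of $\pi$ shows that $\Sigma$ contains a positive integer. Take $n\in\Sigma$ and a corresponding $B$, with reduction $\bar B$ over $k$.

*We have $n+1\in\Sigma$.* An alternating matrix of odd size is singular, so choose $u\ne0$ with $\bar B(e_1)u=0$. The three equations $v^\top\bar B(e_i)u=0$, for $i=2,3,4$, have a solution $v\in k^5$ independent of $u$. Change basis by a matrix in $\mathrm{SL}_5(R)$ whose first two rows reduce to $u^\top$ and $v^\top$. Then Move 0 applies.

*If $n>0$, then $n-1\in\Sigma$.* Here $T_B=\pi^nT_A$, so $T_{\bar B}=0$. If $\bar B$ were spanning, this equation would force $\bar B=0$, which is absurd. So Lemma 3 applies to $\bar B$. In case (I), Move I gives $n-1\in\Sigma$. In case (II), the equation $T_{\bar B}=0$ forces the $(4,5)$ entry of $\bar B$ to vanish. Move II then gives $n-2\in\Sigma$, and the previous paragraph gives $n-1\in\Sigma$.

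Hence $0\in\Sigma$, so some $c\,hAh^\top$ with $c^5\det(h)^2=1$ is integral. Put $s=(c^2\det h)^{-1}$. Then $s^2=c$ and $\det(sh)=1$, so $sh$ is the required matrix. ∎

## 5. Existence: proof of (b)

Let $k$ be a field and $O=k[t]_{(t)}$. Say that a quintic $k$-algebra $Q$ *deforms to* $\tilde Q\otimes_Ok(t)$ if $\tilde Q$ is a quintic ring over $O$ with $\tilde Q/t\tilde Q\cong Q$.

**Specialization principle.** *If $Q$ deforms to an algebra that has a resolvent, then $Q$ has a resolvent.*

To see this, choose a frame of $\tilde Q$. Proposition 4 turns a resolving box over $k(t)$ into one over $O$. Reduce it modulo $t$.

**Proposition 5.** *Every quintic algebra $Q$ over a field $k$ has a resolvent.*

*Proof.* Since $Q$ deforms to $Q\otimes k(t)$, we may assume that $k$ is infinite. Each of the following steps is proved for all infinite fields.

**Step 1: $Q$ is étale.** Fix a frame of $Q$. Since $Q\otimes\bar k\cong\bar k^5$, the example in §2 gives a spanning box $A$ over $\bar k$ with $T_A=T_Q$. As $k^4$ is Zariski dense in $\bar k^4$, we can choose $y_1,\dots,y_5\in k^4$ such that the matrix $h$ with rows $P_A(y_i)^\top$ is invertible.

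The box $B=hAh^\top$ has entries $T_Q(x,y_i,y_j)$, so it is defined over $k$. By (3), $P_B(y_1)=(\det h,0,0,0,0)^\top$, so $\det h\in k$. Dividing the first row and column of $B$ by $\det h$ gives a box over $k$ that resolves $Q$.

**Step 2: $Q$ has one generator.** Write $Q=k[X]/(F)$ with $F$ monic, and choose a monic separable quintic $G\in k[X]$. The discriminant of $(1-t)F+tG$ is nonzero at $t=1$. Hence $O[X]/((1-t)F+tG)$ deforms $Q$ to an étale algebra.

**Step 3: $Q$ has two generators $a,b$.** Regard $a$ and $b$ as operators on $Q$, and decompose $Q$ into cyclic $k[a]$-modules. Let $\gamma$ act on the $i$th summand as $a+\lambda_i$, where the $\lambda_i\in k$ are chosen to make the characteristic polynomials of these blocks pairwise coprime. Then $\gamma$ commutes with $a$ and has a cyclic vector $v$.

Consider the commutative algebra
$$\tilde Q=O[a,\ b+t\gamma]\subset\operatorname{End}_O(Q\otimes O).$$
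Evaluation at $1$ maps $\tilde Q$ onto $Q\otimes O$, by Nakayama's lemma. It is also injective: by commutativity, an element of $\tilde Q$ that kills $1$ kills $\tilde Q\cdot1=Q\otimes O$. So $\tilde Q$ is free of rank $5$, and it reduces to $k[a,b]=Q$.

The determinant of the vectors $(b+t\gamma)^jv$, for $0\le j\le4$, has nonzero $t^{10}$ coefficient. Thus $b+t\gamma$ generates $\tilde Q\otimes k(t)$, and Step 2 applies to that algebra.

**Step 4: $Q$ needs at least three generators.** A finite product of finite algebras with two generators has two generators. Indeed, shift the first generators by scalars so that their minimal polynomials are coprime, and use the Chinese remainder theorem. So some local factor $C$ of $Q$ needs at least three generators.

The residue field of $C$ is $k$. Otherwise, take $a\in C$ whose residue has degree $d\ge2$. Every subalgebra of $C$ containing $a$ is local with residue degree divisible by $d$, so its dimension is divisible by $d$. A chain $k[a]\subsetneq k[a,b]\subsetneq C$ would then give $\dim C\ge6$.

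Hence $Q=k\oplus\mathfrak m$ for an ideal $\mathfrak m$ with $\dim\mathfrak m/\mathfrak m^2\ge3$, so $\dim\mathfrak m^2\le1$. If $\mathfrak m^2=0$, the zero box resolves $Q$. Otherwise $\mathfrak m^2=kw$, and the product on $\mathfrak m$ is $yz=\beta(y,z)w$ for a nonzero symmetric bilinear form $\beta$. We claim that there is a decomposition
$$\mathfrak m=ku\oplus\mathfrak n,\qquad w\in\mathfrak n,\qquad u\mathfrak n=0,\qquad\mathfrak n^2=kw .$$

- If $\operatorname{rank}\beta\le2$, take $u\notin kw$ in the radical of $\beta$, and let $\mathfrak n$ be any complement containing $w$.
- If $\operatorname{rank}\beta\ge3$, the associative law $\beta(x,y)\beta(w,z)=\beta(x,w)\beta(y,z)$ forces $w$ into the radical, since otherwise $\beta$ would have rank $1$. So the rank is exactly $3$. An alternating form has even rank, so there is a $u$ with $\beta(u,u)\ne0$. Take $\mathfrak n=u^\perp$.

Now deform $Q$ by replacing the product $u^2$ with $u^2+tu$, keeping $u\mathfrak n=0$ and the products within $\mathfrak n$. The new multiplication is associative, because every triple product involving both $u$ and an element of $\mathfrak n$, with third factor in $\mathfrak m$, is zero.

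In the deformed algebra, $\mathfrak m^2=\langle u,w\rangle$, so $\dim\mathfrak m/\mathfrak m^2=2$. The local factor at $\mathfrak m$ therefore has two generators and dimension at least $3$, and any other factor has dimension at most $2$. So the deformed algebra has two generators, and Step 3 applies to it. ∎

**Proof of (b).** Let $K=\operatorname{Frac}R$. By Proposition 5, $Q\otimes K$ has a resolvent $(M_K,\phi,\theta)$. If $R=K$, we are done.

Otherwise, for each maximal ideal $\mathfrak p$ choose a frame of $Q_{\mathfrak p}$. By Proposition 4, $M_K$ has a compatible basis in which the box has coefficients in $R_{\mathfrak p}$. Let $M(\mathfrak p)$ be the $R_{\mathfrak p}$-span of this basis. One fixed pair of compatible bases over $K$ serves for all but finitely many $\mathfrak p$, and we use it at those primes. The $M(\mathfrak p)$ are then the localizations of a lattice $M\subset M_K$. The conditions $\phi(D\otimes L)\subset\Lambda^2M$ and $\theta(\Lambda^5M)=D^{\otimes3}$ hold locally, hence globally. So $(M,\phi,\theta)$ is a resolvent of $Q$. ∎

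## 6. Uniqueness: proof of (c)

**Lemma 6.** *Let $A$ and $B$ be spanning boxes over a domain $R$ with $T_A=T_B$. Then $B=hAh^\top$ for a unique $h\in\mathrm{SL}_5(R)$.*

*Proof.* The matrices $A(x)$ have no common nonzero kernel vector. Otherwise, in a suitable basis over the fraction field, $A$ would have a zero row and column, and four of its Pfaffians would vanish. Since the vectors $P_A(y)$ span, it follows that
$$\sum_i c_iP_A(z_i)=0\iff\sum_i c_iT_A(x,y,z_i)=0\ \text{ for all }x,y.$$
The same holds for $B$. Thus the two generating families $P_A(z)$ and $P_B(z)$ satisfy the same linear relations, and $P_A=h^\top P_B$ for a unique $h\in\mathrm{GL}_5(R)$.

Now $T_A=T_B$ gives $B=hAh^\top$, and (3) gives $\det h=1$. Conversely, by (3), any $h$ as in the statement satisfies $P_A=h^\top P_B$. This proves uniqueness. ∎

**Lemma 7.** *Over a discrete valuation ring $R$, a box $A$ that resolves a maximal ring $Q$ is spanning.*

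*Proof.* Suppose not. By Nakayama's lemma, the reduction of $A$ is not spanning, so we may assume that it is as in Lemma 3. Apply Move I in case (I), or Move II in case (II), and multiply the result by $\pi$. Call the new box $B$.

- In case (I), $T_B=\pi^4T_Q$ and $B$ is divisible by $\pi$. Put $r=4$.
- In case (II), $T_B=\pi^3T_Q$. The box $B$ is integral, and its entries are divisible by $\pi$ except possibly for $b_{45}=-b_{54}=a_{45}$. This linear form vanishes on a $3$-dimensional subspace modulo $\pi$. Put $r=3$.

In either case, after a change of frame of determinant $1$, the matrices $B(e_1),\dots,B(e_r)$ are divisible by $\pi$. Divide $e_1,\dots,e_r$ by $\pi$. This gives a new frame of $Q\otimes K$, spanning a lattice $L'\supsetneq L$ on which $B$ is integral. The change of frame has determinant $\pi^{-r}$, so by (2) the box $B$, written in the new frame, resolves $Q\otimes K$.

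By Proposition 2 and Lemma 1, there is therefore a quintic ring $Q'\subset Q\otimes K$ with $Q'/R=L'$. Each $q\in Q$ can be written $q=q'+c$ with $q'\in Q'$ and $c\in K$. Then $c=q-q'$ is integral over $R$, so $c\in R$. Hence $Q\subsetneq Q'$, contradicting maximality. ∎

**Proof of (c).** Suppose first that $R$ is not a field and that $Q$ is maximal. Each $Q_{\mathfrak p}$ is maximal, since an enlargement at $\mathfrak p$, together with the unchanged localizations elsewhere, would define a larger quintic ring over $R$.

Take two resolvents of $Q$, with underlying modules $M$ and $M'$. By Lemma 7 they are spanning over every $R_{\mathfrak p}$, and hence over $K$. By Lemma 6 they are uniquely isomorphic over each of these rings. The isomorphism over $K$ therefore carries $M_{\mathfrak p}$ onto $M'_{\mathfrak p}$ for every $\mathfrak p$. So it carries $M$ onto $M'$.

Now let $R=k$ be a field. If $Q$ has two non-isomorphic resolvents, one of them is not spanning, by Lemma 6. Lemma 3 then gives
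$$T_Q=\ell(y)\ell(z)\det(x,y,z,w)$$
for a vector $w$ and a linear form $\ell$, possibly zero. The rule $yz=\ell(y)\ell(z)w$ defines a quintic ring $k\oplus k^4$ with this same form. By Lemma 1, that ring is isomorphic to $Q$. It is very degenerate: take $Q_4=k^4$ and $Q_3\subset\ker\ell$. ∎

The exception over fields cannot simply be dropped. The algebra $k\oplus\mathfrak m$ with $\mathfrak m^2=0$ is resolved both by the zero box and by $x_1f_1\wedge f_2$.
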